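# Periodicity of self-injective algebras with $d$-cluster tilting modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Phi$ be a finite dimensional self-injective algebra over a field $k$. If $\Phi$ has finite representation type, then its non-projective simple modules are periodic. If $\Phi$ only has a $d$-cluster tilting module, Erdmann and Holm showed that all minimal projective resolutions are bounded.

In this paper, we prove periodicity in this case too. In particular, when $k$ is perfect and $\Phi$ is connected and not semisimple, $\Phi$ is twisted periodic. This follows from a dichotomy valid over every self-injective algebra: a non-projective simple module is periodic, or the dimensions of its syzygies tend to infinity. For $d=2$, we read off a period from the action of $D\operatorname{Tr}_2$ on the cluster tilting module. For all $d$ and algebraically closed $k$, we show that the period is bounded in terms of $\dim_k\Phi$ alone.

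## 1. Introduction

Throughout, $d\geq 1$ is an integer, $k$ is a field and $\Phi$ is a finite dimensional $k$-algebra with radical $J$. We write $\operatorname{mod}\Phi$ for the category of finitely generated right $\Phi$-modules, and $\Omega X$ for the kernel of a projective cover of $X$. A module $X$ is *periodic* if $\Omega^mX\cong X$ for some $m\geq1$. It is *bounded* if the numbers $\dim_k\Omega^nX$, for $n\geq 0$, are bounded. The algebra $\Phi$ is *twisted periodic* if one of its higher syzygies as a bimodule is $\Phi$ twisted by an automorphism, see Definition 2.3.

### 1.1. Classic background ($d=1$ case)

Over a self-injective algebra, $\Omega$ permutes the indecomposable non-projective modules. In finite representation type these modules are therefore periodic, and the following result applies, see [GSS, Theorem 1.4].

**Theorem A (Green–Snashall–Solberg).** *Let $k$ be algebraically closed and let $\Phi$ be connected, self-injective and not semisimple. If all simple modules are periodic, then $\Phi$ is twisted periodic.*

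Dugas [Du] showed that in finite representation type the twist can be removed.

In infinite representation type, one can ask whether a bounded indecomposable non-projective module over a self-injective algebra is periodic. Over a finite field this follows by counting. It also holds for group algebras [Al] and, more generally, under finite generation hypotheses on cohomology [EHSST]. Schulz [S] showed that it fails in general, already over a four dimensional algebra.

### 1.2. This paper ($d\geq 1$ case)

Let $\mathcal F\subseteq\operatorname{mod}\Phi$ be a $d$-cluster tilting subcategory. The $d$-Auslander–Reiten sequences in $\mathcal F$ are governed by the translation $D\operatorname{Tr}_d$, see [I]. By work of Fedele [F], so are those in its precovering subcategories closed under $d$-extensions.

When $\Phi$ is self-injective and $\mathcal F$ has an additive generator, $D\operatorname{Tr}_d$ permutes a finite set of objects of $\mathcal F$. For $d\geq2$ this set need not contain the simple modules, and the following is what was known about them in general, see [EH].

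**Theorem B (Erdmann–Holm).** *If a self-injective algebra has a $d$-cluster tilting module, then all its modules are bounded.*

In view of Schulz's example, this leaves open whether such an algebra is twisted periodic. The question is studied by Chan, Darpö, Iyama and Marczinzik [CDIM], who settle it for trivial extension algebras. They use that there are only finitely many modules without self-extensions in each dimension. This argument does not reach simple modules with self-extensions. Nor do all the algebras in question arise from the repetitive construction of [DI], see [K]. We answer the question in general.

**Corollary 5.3.** *Let $\Phi$ be self-injective with a $d$-cluster tilting module. Then every non-projective simple module is periodic. If moreover $\Phi$ is connected and not semisimple and $\Phi/J$ is separable, then $\Phi$ is twisted periodic.*

The reason is a property of simple modules which needs neither cluster tilting nor any hypothesis on cohomology rings.

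**Theorem 4.1.** *Let $\Phi$ be any finite dimensional algebra and let $S$ be a simple module with $\operatorname{Ext}^i_\Phi(S,\Phi)=0$ for all $i\geq2$.*

(a) *Either $\dim_k\Omega^nS\to\infty$, or $\Omega^aS\cong\Omega^bS$ for some $a<b$.*

(b) *If also $\operatorname{Ext}^1_\Phi(S,\Phi)=0$ and $S$ is not projective, then either $\dim_k\Omega^nS\to\infty$ or $S$ is periodic.*

The condition $i\geq 2$ cannot be weakened to $i\geq3$, see Section 7. It follows from the theorem that a connected self-injective algebra of complexity one over a perfect field is twisted periodic (Corollary 4.2). It also follows that the finite generation conjecture of Etingof and Ostrik holds for finite tensor categories of complexity one (Corollary 4.4).

We then study the period.

**Theorem 6.1.** *Let $\Phi$ be self-injective and let $\mathcal F$ be $2$-cluster tilting. Let $r\geq1$. If $(D\operatorname{Tr}_2)^r$ fixes every indecomposable non-projective object of $\mathcal F$ up to isomorphism, then it fixes every non-projective simple module.*

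**Theorem 6.2.** *For each $n$ there is an integer $N\geq1$ with the following property. If $\Phi$ is an $n$-dimensional self-injective algebra over any algebraically closed field and its simple modules are bounded, then $\Omega^NS\cong S$ for every non-projective simple module $S$. These algebras form an open subset of the scheme of $n$-dimensional algebras over $\mathbb Z$.*

We do not claim that the automorphism in Corollary 5.3 can be removed, and the bound in Theorem 6.2 is not effective.

The method is to replace the vanishing of self-extensions by a weaker condition, which we call being *isolated*. Every simple module is isolated, and the condition passes to syzygies. The use of open orbits in varieties of modules goes back to Voigt and Gabriel [G]. The invariance of deformation theory under $\Omega$ appears, for Frobenius algebras, in the work of Bleher and Vélez-Marulanda [BV]. We prove the versions we need, over an arbitrary field.

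Section 2 fixes definitions and recalls known results. Section 3 studies isolated modules. Section 4 proves Theorem 4.1 and its first consequences. Section 5 applies it to $d$-cluster tilting subcategories. Section 6 proves Theorems 6.1 and 6.2, and Section 7 gives examples.

## 2. Definitions of $d$-cluster tilting subcategories and periodic algebras

**Definition 2.1** ([I]). A functorially finite subcategory $\mathcal F\subseteq\operatorname{mod}\Phi$ is *$d$-cluster tilting* if
$$\mathcal F=\{X\mid \operatorname{Ext}^i_\Phi(\mathcal F,X)=0\text{ for }0<i<d\}=\{X\mid \operatorname{Ext}^i_\Phi(X,\mathcal F)=0\text{ for }0<i<d\}.$$
A module $M$ is *$d$-cluster tilting* if $\operatorname{add}M$ is. We put $\tau_d:=D\operatorname{Tr}_d=D\operatorname{Tr}\Omega^{d-1}$.

**Remark 2.2.** We use two results of Iyama [I, Section 2] about such an $\mathcal F$.

(a) Every module $X$ has an exact sequence $0\to F_{d-1}\to\cdots\to F_0\to X\to0$ with all $F_i$ in $\mathcal F$.

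(b) The translation $\tau_d$ is a bijection from the isomorphism classes of indecomposable non-projective objects of $\mathcal F$ to those of indecomposable non-injective objects.

If $\Phi$ is self-injective, the Nakayama functor $\nu=-\otimes_\Phi D\Phi$ is an exact autoequivalence of $\operatorname{mod}\Phi$. In this case $\tau_d\cong\nu\Omega^{d+1}$ on the stable category, see [ARS, Section IV.3].

**Definition 2.3.** For an algebra endomorphism $\varphi$ of $\Phi$, let ${}_\varphi\Phi$ be the regular bimodule with its left action twisted by $\varphi$. Put $\Phi^e=\Phi^{\mathrm{op}}\otimes_k\Phi$. The algebra $\Phi$ is *twisted periodic* if $\Omega^m_{\Phi^e}(\Phi)\cong{}_\varphi\Phi$ for some $m\geq1$ and some automorphism $\varphi$.

**Lemma 2.4.** *If two terms of a short exact sequence are bounded, then so is the third. In particular, if all simple modules are bounded, then so are all modules.*

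*Proof.* The space $\operatorname{Ext}^n_\Phi(X,\Phi/J)$ is isomorphic to $\operatorname{Hom}_\Phi(\Omega^nX,\Phi/J)$, which measures the top of $\Omega^nX$. So $X$ is bounded if and only if the dimensions of these spaces are bounded. Now use the long exact sequence. ∎

We need Theorem A whenever $\Phi/J$ is separable. The argument is that of [GSS], and we include it for completeness.

**Proposition 2.5.** *Suppose that $\Phi/J$ is separable and that $\Omega^mS\cong S$ for every simple module $S$, where $m\geq1$. Then $\Omega^m_{\Phi^e}(\Phi)\cong{}_\varphi\Phi$ for an automorphism $\varphi$.*

*Proof.* Let $P_\bullet$ be a minimal projective bimodule resolution of $\Phi$ and let $B$ be its $m$th syzygy. Then $B$ is projective on each side. By separability, the radical of $\Phi^e$ is $J\otimes\Phi+\Phi\otimes J$. Hence $S\otimes_\Phi P_\bullet$ is a minimal projective resolution of $S$, and
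$$S\otimes_\Phi B\cong\Omega^mS\cong S.$$

Since $-\otimes_\Phi B$ is exact, $\dim_kB=\dim_k\Phi$. The projective right module $B$ has the quotient $(\Phi/J)\otimes_\Phi B\cong\Phi/J$, so it has $\Phi$ as a summand. Thus $B\cong\Phi$ as a right module, and $B\cong{}_\varphi\Phi$ for some endomorphism $\varphi$.

As $S\otimes_\Phi B\neq0$ for every $S$, the projective left module $B$ is a generator and hence faithful. So $\varphi$ is injective, and therefore bijective. ∎

## 3. Deformations and isolated modules

In this section $\Phi$ is an arbitrary finite dimensional algebra.

**Notation 3.1.** Put $R=k[[t]]$ and $K=k((t))$. For a $k$-vector space $V$, write $V_R=V\otimes_kR$ and $V_K=V\otimes_kK$.

We often use the Noether–Deuring theorem: two finite dimensional modules which become isomorphic over a field extension are isomorphic.

**Definition 3.2.** A *deformation* of $X\in\operatorname{mod}\Phi$ is a $\Phi_R$-module $L$, free of finite rank over $R$, together with an isomorphism $L/tL\cong X$. The module $X$ is *isolated* if
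$$L\otimes_RK\cong X_K$$
as $\Phi_K$-modules for every deformation $L$ of $X$.

**Lemma 3.3.** *Let $L$ and $L'$ be deformations of $X$ and $X'$. If $\operatorname{Ext}^1_\Phi(X,X')=0$, then every morphism $X\to X'$ lifts to a morphism $L\to L'$.*

*Proof.* A projective resolution of $L$ reduces modulo $t$ to one of $X$. Hence $\operatorname{Ext}^i_{\Phi_R}(L,X')\cong\operatorname{Ext}^i_\Phi(X,X')$.

Apply $\operatorname{Hom}_{\Phi_R}(L,-)$ to $0\to L'\xrightarrow{t}L'\to X'\to0$. We see that $t$ acts surjectively on the finitely generated $R$-module $\operatorname{Ext}^1_{\Phi_R}(L,L')$. By Nakayama's lemma this module is zero. The same long exact sequence then shows that $\operatorname{Hom}_{\Phi_R}(L,L')\to\operatorname{Hom}_\Phi(X,X')$ is surjective. ∎

**Lemma 3.4.**

(a) *If $\operatorname{Ext}^1_\Phi(X,X)=0$, then $X$ is isolated.*

(b) *Every simple module is isolated.*

*Proof.* (a) Let $L$ be a deformation of $X$. By Lemma 3.3, the identity of $X$ lifts to a morphism $X_R\to L$. This is an isomorphism modulo $t$ between free $R$-modules of finite rank, so it is an isomorphism.

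(b) Let $L$ be a deformation of a simple module $S$, and put $V=L\otimes_RK$. Suppose that $V'$ is a non-zero proper $\Phi_K$-submodule of $V$. Then $L\cap V'$ is a $\Phi_R$-submodule of $L$ and a direct summand over $R$. Its reduction modulo $t$ is a non-zero proper submodule of $S$, which is impossible.

So $V$ is simple, and the nilpotent ideal $J_K$ annihilates it. Hence $L$ is a deformation of $S$ as a module over $\Phi/J$. Since $\Phi/J$ is semisimple, part (a) applied to this algebra gives the result. ∎

**Lemma 3.5.** *Let $X$ be isolated.*

(a) *If $\operatorname{Ext}^2_\Phi(X,\Phi)=0$, then $\Omega X$ is isolated.*

(b) *If $\Phi$ is self-injective and $Q$ is projective, then $\nu X$ and $X\oplus Q$ are isolated.*

*Proof.* (a) Let $0\to\Omega X\xrightarrow{\iota}P\to X\to0$ be given by a projective cover, and let $L$ be a deformation of $\Omega X$. We have
$$\operatorname{Ext}^1_\Phi(\Omega X,P)\cong\operatorname{Ext}^2_\Phi(X,P)=0.$$
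By Lemma 3.3, $\iota$ lifts to a morphism $L\to P_R$. Being injective modulo $t$, this is a split monomorphism of $R$-modules. Its cokernel is therefore a deformation of $X$.

Since $X$ is isolated, inverting $t$ gives an exact sequence
$$0\to L\otimes_RK\to P_K\to X_K\to0.$$
By Schanuel's lemma, $(L\otimes_RK)\oplus P_K\cong(\Omega X)_K\oplus P_K$. The Krull–Schmidt theorem allows us to cancel $P_K$.

(b) The functor $\nu$ and its inverse are given by tensoring with invertible bimodules. So they take deformations to deformations and commute with extension of scalars. Hence $\nu X$ is isolated.

Let $L$ be a deformation of $X\oplus Q$. As $Q$ is injective, Lemma 3.3 lifts the projection onto $Q$ to a morphism $L\to Q_R$. This is surjective by Nakayama's lemma, so it splits. Its kernel is a deformation of $X$, and the claim follows. ∎

**Proposition 3.6.** *For each $b$, there are only finitely many isomorphism classes of isolated modules of dimension $b$.*

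*Proof.* This is clear if $k$ is finite, so let $k$ be infinite. Let $V$ be the affine $k$-scheme of $\Phi$-module structures on $k^b$. For $x\in V(k)$, write $M_x$ for the corresponding module, and let $O_x\subseteq V$ be the image of the orbit morphism $\mathrm{GL}_b\to V$ of $x$. This is a constructible set. By the Noether–Deuring theorem, a point of $V$ with values in a field extension $k'$ lies in $O_x$ if and only if the corresponding module is isomorphic to $M_x\otimes_kk'$.

Suppose that there is an infinite set $\Sigma\subseteq V(k)$ of pairwise non-isomorphic isolated modules. Some irreducible component of the closure of $\Sigma$ contains infinitely many of its points, and they are dense in it. Replacing $\Sigma$ by this subset, we may assume that its closure $W$ is irreducible. Then $W$ has positive dimension. We give it the reduced scheme structure.

Evaluation at the points of $\Sigma$ embeds $k[W]$ into a product of copies of $k$. Hence $W$ is geometrically reduced, and its smooth locus is dense and open. Choose $x\in\Sigma$ in the smooth locus, so that
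$$\widehat{\mathcal O}_{W,x}\cong k[[t_1,\dots,t_s]].$$

We claim that $O_x\cap W$ is dense in $W$. Otherwise there is a non-zero $f\in k[W]$ vanishing on $O_x\cap W$. Its image in $k[[t_1,\dots,t_s]]$ is non-zero. As $k$ is infinite, we can choose $c_1,\dots,c_s\in k$ at which the lowest homogeneous part of this image does not vanish. The substitution $t_i\mapsto c_it$ defines a morphism $\operatorname{Spec}R\to W$. It sends the closed point to $x$, and the generic point to a point where $f$ does not vanish.

This morphism is a deformation $L$ of $M_x$ such that $L\otimes_RK$ does not lie in $O_x$. This contradicts the fact that $M_x$ is isolated, and proves the claim.

Being dense and constructible, $O_x\cap W$ contains a non-empty open subset of $W$. This subset meets $\Sigma\setminus\{x\}$, because $W$ is irreducible of positive dimension and $\Sigma$ is dense. So $M_y\cong M_x$ for some $y\in\Sigma$ with $y\neq x$, a contradiction. ∎

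## 4. Syzygies of simple modules

**Theorem 4.1.** *Let $\Phi$ be any finite dimensional algebra and let $S$ be a simple module with $\operatorname{Ext}^i_\Phi(S,\Phi)=0$ for all $i\geq2$.*

(a) *Either $\dim_k\Omega^nS\to\infty$, or $\Omega^aS\cong\Omega^bS$ for some $a<b$.*

(b) *If also $\operatorname{Ext}^1_\Phi(S,\Phi)=0$ and $S$ is not projective, then either $\dim_k\Omega^nS\to\infty$ or $S$ is periodic.*

*Proof.* (a) The module $S$ is isolated by Lemma 3.4(b). For every $n\geq 0$, we have
$$\operatorname{Ext}^2_\Phi(\Omega^nS,\Phi)\cong\operatorname{Ext}^{n+2}_\Phi(S,\Phi)=0.$$
So Lemma 3.5(a) and induction show that every $\Omega^nS$ is isolated. If their dimensions do not tend to infinity, some dimension occurs for infinitely many $n$. By Proposition 3.6, two of these modules are isomorphic.

(b) Suppose that the dimensions do not tend to infinity, and choose $a<b$ as in (a). Every $\Omega^nS$ belongs to the class of modules $X$ with $\operatorname{Ext}^1_\Phi(X,\Phi)=0$. On this class, $\Omega$ induces bijections on morphisms modulo projectives, see [AB]. Hence $S$ and $\Omega^{b-a}S$ are isomorphic in the stable category.

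It remains to check that neither module has a non-zero projective summand. For $S$ this holds by assumption. If $\operatorname{Ext}^1_\Phi(X,\Phi)=0$, then the projection of $\Omega X$ onto a projective summand $Q$ extends to the projective cover $P$ of $X$. So $Q$ is a summand of $P$ contained in its radical, and $Q=0$. Taking $X=\Omega^{b-a-1}S$, we conclude that $S\cong\Omega^{b-a}S$. ∎

Part (a) applies to every simple module when $\Phi_\Phi$ has injective dimension at most one. Part (b) applies to every non-projective simple module when $\Phi$ is self-injective.

**Corollary 4.2.** *Let $\Phi$ be connected, self-injective and not semisimple. The following are equivalent:*

(a) *for each simple module $S$, the sequence $\dim_k\Omega^nS$ has a bounded subsequence,*

(b) *all modules are bounded,*

(c) *all simple modules are periodic.*

*If $\Phi/J$ is separable, they are also equivalent to*

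(d) *$\Phi$ is twisted periodic.*

*Proof.* No simple module is projective, since such a module would also be injective and would give a semisimple block. So (a) implies (c) by Theorem 4.1(b). Lemma 2.4 shows that (c) implies (b), and (b) clearly implies (a).

Proposition 2.5, applied to a common multiple of the periods, shows that (c) implies (d). If (d) holds, then $\Phi$ has a projective bimodule resolution whose terms have bounded dimension. Tensoring a module with this resolution gives (b). ∎

**Corollary 4.3.** *Let $\Phi$ and $\Phi'$ be connected, self-injective and not semisimple, and suppose that their stable categories are equivalent as $k$-linear triangulated categories. If all simple $\Phi$-modules are periodic, then so are all simple $\Phi'$-modules.*

*Proof.* Let $S'$ be a simple $\Phi'$-module, and let the $\Phi$-modules $X$ and $Y$ correspond to $S'$ and $\Phi'/\operatorname{rad}\Phi'$. For $n\geq1$,
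$$\operatorname{Ext}^n_{\Phi'}(S',\Phi'/\operatorname{rad}\Phi')\cong\underline{\operatorname{Hom}}_\Phi(\Omega^nX,Y).$$
Since $X$ is bounded, these spaces have bounded dimension. So $S'$ is bounded, and Corollary 4.2 applies. ∎

Etingof and Ostrik [EO] conjectured that the cohomology of a finite tensor category is finitely generated. We obtain this when the unit object has a bounded resolution, and even when only a subsequence is bounded.

**Corollary 4.4.** *Let $\mathcal C$ be a finite tensor category over an algebraically closed field, with unit object $\mathbf 1$. Suppose that the lengths of the objects $\Omega^n\mathbf 1$ do not tend to infinity. Then $\operatorname{Ext}^*_{\mathcal C}(\mathbf 1,\mathbf 1)$ is a finitely generated algebra, and $\operatorname{Ext}^*_{\mathcal C}(\mathbf 1,X)$ is a finitely generated module over it for every $X$.*

*Proof.* By [EO], the category $\mathcal C$ is equivalent to $\operatorname{mod}\Phi$ for a self-injective algebra $\Phi$, and $\mathbf 1$ is simple. There is nothing to prove if $\mathbf 1$ is projective. Otherwise Theorem 4.1(b) gives an isomorphism $\Omega^m\mathbf 1\to\mathbf 1$. Let $\zeta\in\operatorname{Ext}^m_{\mathcal C}(\mathbf 1,\mathbf 1)$ be its class. Multiplication by $\zeta$ is a bijection
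$$\operatorname{Ext}^i_{\mathcal C}(\mathbf 1,X)\to\operatorname{Ext}^{i+m}_{\mathcal C}(\mathbf 1,X)$$
for all $i\geq1$. So $\operatorname{Ext}^*_{\mathcal C}(\mathbf 1,X)$ is finitely generated over $k[\zeta]$. This gives both assertions. ∎

## 5. The $d$-Auslander–Reiten translation of a self-injective algebra

**Setup 5.1.** Let $\Phi$ be self-injective and let $\mathcal F\subseteq\operatorname{mod}\Phi$ be a $d$-cluster tilting subcategory. We do not assume that $\mathcal F$ has an additive generator.

By Remark 2.2(b), $\tau_d$ permutes the isomorphism classes of indecomposable non-projective objects of $\mathcal F$. The first step of the next proof recovers Theorem B.

**Theorem 5.2.** *Consider the following conditions:*

(a) *every $\tau_d$-orbit of indecomposable non-projective objects of $\mathcal F$ is finite,*

(b) *every non-projective simple $\Phi$-module is periodic.*

*Then (a) implies (b). If $d\geq2$, they are equivalent.*

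*Proof.* Assume (a). Let $F\in\mathcal F$ be indecomposable and not projective, and choose $r\geq1$ with $\tau_d^rF\cong F$. Since $\tau_d\cong\nu\Omega^{d+1}$ and $\nu$ preserves length, the modules $\Omega^{(d+1)rj}F$, for $j\geq0$, all have the same length. One application of $\Omega$ multiplies the length by at most a constant. Hence $F$ is bounded, and so is every object of $\mathcal F$.

By Remark 2.2(a) and Lemma 2.4, every module is bounded. Now (b) follows from Theorem 4.1(b).

Conversely, assume (b) and $d\geq2$. By Lemma 2.4, all modules are bounded. So for an indecomposable non-projective $F\in\mathcal F$, the modules $\tau_d^jF$, for $j\geq0$, have bounded dimension. They lie in $\mathcal F$, so they have no self-extensions and are isolated by Lemma 3.4(a). By Proposition 3.6, they fall into finitely many isomorphism classes. As $\tau_d$ is a permutation, the orbit of $F$ is finite. ∎

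**Corollary 5.3.** *Let $\Phi$ be self-injective with a $d$-cluster tilting module. Then every non-projective simple module is periodic. If moreover $\Phi$ is connected and not semisimple and $\Phi/J$ is separable, then $\Phi$ is twisted periodic.*

*Proof.* If $\mathcal F$ has an additive generator, then condition (a) of Theorem 5.2 holds. Apply that theorem and Corollary 4.2. ∎

Separability of $\Phi/J$ is automatic if $k$ is perfect, or if $\Phi$ is given by a quiver with admissible relations.

## 6. More on the period and the case when $d=2$

The proof of Corollary 5.3 gives no value for the period. For $d=2$, one can be found from $\mathcal F$ alone. The argument adapts the idea of Dehy and Keller [DK] that a rigid object is determined by its index. Here it is applied to isolated modules, which may have self-extensions.

**Theorem 6.1.** *Let $\Phi$ be self-injective and let $\mathcal F$ be $2$-cluster tilting. Let $r\geq1$. If $\tau_2^rF\cong F$ for every indecomposable non-projective $F\in\mathcal F$, then $\tau_2^rS\cong S$ for every non-projective simple module $S$. In particular, if $\Phi$ is symmetric, then $\Omega^{3r}S\cong S$.*

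*Proof.* Put $S'=\tau_2^rS\cong\nu^r\Omega^{3r}S$. Both $S$ and $S'$ are isolated by Lemmas 3.4 and 3.5, and neither has a non-zero projective summand.

Choose an exact sequence
$$0\to F_1\xrightarrow{f}F_0\to S\to0$$
with $F_0,F_1\in\mathcal F$. It gives a triangle in the stable category. Apply $\tau_2^r$, which fixes $F_0$ and $F_1$ up to stable isomorphism. We find that $S'$ is a cone of some morphism $f':F_1\to F_0$.

Let $j:F_1\to I$ be an injective envelope. The cokernels of $(f,j)$ and $(f',j)$, as maps $F_1\to F_0\oplus I$, are
$$X\cong S\oplus Q\qquad\text{and}\qquad X'\cong S'\oplus Q',$$
with $Q$ and $Q'$ projective. They are isolated by Lemma 3.5(b).

Let $s$ be an indeterminate, and let $L$ be the cokernel of
$$\big((1-s)f+sf',\ j\big):F_1\otimes_kk[s]\longrightarrow(F_0\oplus I)\otimes_kk[s].$$
Since $j$ is injective, this map splits over $k[s]$. So $L$ is free over $k[s]$, with fibre $X$ at $s=0$ and fibre $X'$ at $s=1$.

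The completion of $L$ at $s=0$ is a deformation of $X$. Hence $L\otimes_{k[s]}k(s)$ and $X\otimes_kk(s)$ become isomorphic over $k((s))$, and so they are isomorphic. The same argument at $s=1$ gives $L\otimes_{k[s]}k(s)\cong X'\otimes_kk(s)$. By the Noether–Deuring theorem, $X\cong X'$, and therefore $S\cong S'$.

If $\Phi$ is symmetric, then $\nu$ is isomorphic to the identity, which gives the last assertion. ∎

For general $d$, we obtain a bound which depends neither on $d$ nor on the field. Let $\operatorname{Alg}_n$ be the affine scheme of finite type over $\mathbb Z$ which parametrises unital associative multiplications on a free module of rank $n$. The openness statement below is in the spirit of Gabriel's theorem that finite representation type is open [G].

**Theorem 6.2.** *For each $n$ there is an integer $N\geq1$ with the following property. If $\Phi$ is an $n$-dimensional self-injective algebra over any algebraically closed field and its simple modules are bounded, then $\Omega^NS\cong S$ for every non-projective simple module $S$. These algebras form an open subset of $\operatorname{Alg}_n$.*

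*Proof.* For $m\geq1$, let $U_m\subseteq\operatorname{Alg}_n$ be the set of points whose algebra $\Phi$, taken over an algebraic closure of the residue field, has an exact sequence of bimodules
$$0\to{}_\varphi\Phi\to P_{m-1}\to\cdots\to P_0\to\Phi\to0\tag{1}$$
with all $P_i$ projective and $\varphi$ an automorphism. Splicing twisted copies of (1) shows that $U_m\subseteq U_{mm'}$ for all $m'\geq1$.

*Step 1: the union of the $U_m$ is the set of algebras in the statement.* The sequence (1) splits as a sequence of left modules, so it remains exact after tensoring with a right module. Hence every module embeds in a projective module, and $\Phi$ is self-injective. Splicing copies of (1) also shows that every module is bounded.

Conversely, let $\Phi$ be self-injective with bounded simple modules. By Corollary 4.2, each non-semisimple block has a sequence (1) for some $m$. A semisimple block is a projective bimodule, so it has such a sequence for every $m$. Take a common multiple.

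*Step 2: $U_m$ is constructible.* Suppose that a sequence (1) exists, and remove its contractible summands which do not meet the left end term. Then $P_0,\dots,P_{m-2}$ are the terms of the minimal bimodule resolution of $\Phi$, and $P_{m-1}$ is the next term plus a summand of ${}_\varphi\Phi$. So the dimensions of the $P_i$ may be bounded in terms of $n$ and $m$.

A bimodule $P$ is projective if and only if the multiplication map $P\otimes_k\Phi^e\to P$ splits. The existence of (1) is therefore expressed by finitely many polynomial equations and inequations over $\mathbb Z$, in the structure constants and in boundedly many existentially quantified variables. By Chevalley's theorem, $U_m$ is constructible. This description also shows that membership can be tested over any algebraically closed extension of the residue field.

*Step 3: $U_m$ is open.* By Step 2, it is enough to prove that $U_m$ is stable under generisation. Let $y\neq x$ specialise to $x\in U_m$. Choose a complete discrete valuation ring $A$ with algebraically closed residue field and a morphism $\operatorname{Spec}A\to\operatorname{Alg}_n$ sending the closed point to $x$ and the generic point to $y$. Let $\Psi$ be the resulting $A$-algebra.

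Since $A$ is complete, projective bimodules over the special fibre lift to projective $\Psi^e$-modules. Epimorphisms from them lift by projectivity and Nakayama's lemma. Lifting (1) term by term from the right gives an exact sequence
$$0\to B\to\widetilde P_{m-1}\to\cdots\to\widetilde P_0\to\Psi\to0,$$
where the $\widetilde P_i$ are projective and $B$ is free over $A$ with special fibre ${}_\varphi\Phi$.

Lift the element $1\in{}_\varphi\Phi$ to $B$. By Nakayama's lemma and a comparison of ranks, this lift freely generates $B$ on each side. Hence $B\cong{}_\psi\Psi$ for an automorphism $\psi$. Passing to the generic fibre gives $y\in U_m$.

*Step 4: conclusion.* The open sets $U_{m!}$ form an increasing chain in a Noetherian space. So one set $U_{m_0}$ contains every $U_m$, and by Step 1 it is the set of algebras in the statement.

Let $\Phi$ lie in $U_{m_0}$ and let $S$ be a non-projective simple module. Tensoring $S$ with (1) shows that $\Omega^{m_0}S$ is a direct summand of the simple module $S\otimes_\Phi{}_\varphi\Phi$. It is non-zero because $\Phi$ is self-injective, so it is simple. Thus $\Omega^{m_0}$ permutes the non-projective simple modules, of which there are at most $n$. We may take $N=m_0\cdot n!$. ∎

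By Corollary 5.3, Theorem 6.2 applies to every $n$-dimensional self-injective algebra over an algebraically closed field which has a $d$-cluster tilting module for some $d$.

## 7. Examples

We show that neither hypothesis on $S$ in Theorem 4.1 can be dropped. Let $q\in k$ be non-zero and not a root of unity, and consider the self-injective algebra
$$\Lambda=k\langle x,y\rangle/(x^2,\ y^2,\ xy+qyx).$$

**Example 7.1** (Schulz [S]). For $c\neq0$, let $M_c=(x+cy)\Lambda$, a module of dimension two. Since
$$(x+cy)(x+c'y)=(c-qc')\,yx,$$
we have $\Omega M_c\cong M_{c/q}$. The modules $M_c$ are pairwise non-isomorphic, as they have different annihilators. So $M_1$ is bounded but not periodic. It is not isolated, as the deformation $(x+(1+t)y)\Lambda_R$ shows.

In contrast, the simple module over $k[x]/(x^2)$ has a non-split self-extension but is isolated. Being isolated is thus strictly weaker than having no self-extensions.

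**Example 7.2.** Consider the one-point extension
$$\Phi=\begin{pmatrix}k&M_1\\0&\Lambda\end{pmatrix},$$
and let $S$ be the simple module at the new vertex. Then $\Omega^nS\cong M_{q^{1-n}}$ for $n\geq1$. These modules all have dimension two and are pairwise non-isomorphic, so the conclusion of Theorem 4.1(a) fails.

For $i\geq2$, we have
$$\operatorname{Ext}^i_\Phi(S,\Phi)\cong\operatorname{Ext}^{i-1}_\Lambda(M_1,\Lambda\oplus M_1)\cong\operatorname{Ext}^{i-1}_\Lambda(M_1,M_1).$$
The last spaces are the cohomology of the complex
$$M_1\xrightarrow{\ x+q^{-1}y\ }M_1\xrightarrow{\ x+q^{-2}y\ }M_1\xrightarrow{\ x+q^{-3}y\ }\cdots,$$
whose maps are right multiplications. The first map is zero. For each later map, both the kernel and the image are the socle of $M_1$. Hence $\operatorname{Ext}^2_\Phi(S,\Phi)\cong k$, while $\operatorname{Ext}^i_\Phi(S,\Phi)=0$ for all $i\geq3$. So vanishing for $i\geq3$ is not enough in Theorem 4.1.

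**Remark 7.3.** Self-injectivity is also needed in Corollary 5.3. Marczinzik and Vaso [MV] found an algebra with a $2$-cluster tilting module and a simple module of infinite complexity.

## References

[Al] J. L. Alperin, *Periodicity in groups*, Illinois J. Math. 21 (1977).

[AB] M. Auslander and M. Bridger, *Stable module theory*, Mem. Amer. Math. Soc. 94 (1969).

[ARS] M. Auslander, I. Reiten and S. O. Smalø, *Representation theory of Artin algebras*, Cambridge University Press, 1995.

[BV] F. M. Bleher and J. A. Vélez-Marulanda, *Universal deformation rings of modules over Frobenius algebras*, J. Algebra 367 (2012).

[CDIM] A. Chan, E. Darpö, O. Iyama and R. Marczinzik, *Periodic trivial extension algebras and fractionally Calabi–Yau algebras*, arXiv:2012.11927.

[DI] E. Darpö and O. Iyama, *$d$-representation-finite self-injective algebras*, Adv. Math. 362 (2020).

[DK] R. Dehy and B. Keller, *On the combinatorics of rigid objects in 2-Calabi–Yau categories*, Int. Math. Res. Not. (2008).

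[Du] A. Dugas, *Periodic resolutions and self-injective algebras of finite type*, J. Pure Appl. Algebra 214 (2010).

[EH] K. Erdmann and T. Holm, *Maximal $n$-orthogonal modules for selfinjective algebras*, Proc. Amer. Math. Soc. 136 (2008).

[EHSST] K. Erdmann, M. Holloway, N. Snashall, Ø. Solberg and R. Taillefer, *Support varieties for selfinjective algebras*, K-Theory 33 (2004).

[EO] P. Etingof and V. Ostrik, *Finite tensor categories*, Mosc. Math. J. 4 (2004).

[F] F. Fedele, *$d$-Auslander–Reiten sequences in subcategories*, Proc. Edinb. Math. Soc. 63 (2020).

[G] P. Gabriel, *Finite representation type is open*, Lecture Notes in Math. 488, Springer, 1975.

[GSS] E. L. Green, N. Snashall and Ø. Solberg, *The Hochschild cohomology ring of a selfinjective algebra of finite representation type*, Proc. Amer. Math. Soc. 131 (2003).

[I] O. Iyama, *Higher-dimensional Auslander–Reiten theory on maximal orthogonal subcategories*, Adv. Math. 210 (2007).

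[K] T. Kringeland, *Non-orbit 3-representation-finite symmetric algebras*, arXiv:2607.18497.

[MV] R. Marczinzik and L. Vaso, *Existence of a 2-cluster tilting module does not imply finite complexity*, J. Algebra 598 (2022).

[S] R. Schulz, *Boundedness and periodicity of modules over QF rings*, J. Algebra 101 (1986).
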